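\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Central limit theorem for the eigenvalue counting function of preferential attachment graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the adjacency matrix of the preferential attachment graph with $m\ge2$ edges per vertex and any degree exponent larger than 2. We prove that its eigenvalue counting function, centered and divided by $\sqrt n$, converges in $L^p(\R)$, $1\le p<\infty$, to a Gaussian process whose variance is positive almost everywhere. This gives the Central Limit Theorem for all Lipschitz linear eigenvalue statistics, including the energy of the graph, and a limit law for the Wasserstein distance between the spectral measure and its mean. The main tool is a local law for the resolvent, which holds in measure on the whole real line and down to the scale $n^{-1+\varepsilon}$. It requires no knowledge of the spectral type of the limiting operator.
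\end{abstract}

\section{Introduction}

The preferential attachment graph with parameters $m\ge2$ and $a>0$ is a random multigraph on $\{1,\dots,n\}$. Its edges $e=(v,j)$, $2\le v\le n$, $1\le j\le m$, are created in lexicographic order. The edge $e=(v,j)$ joins its tail $t_e=v$ to a random head $h_e<t_e$, chosen by the rule
\begin{equation}\label{model}
\PP\{h_e=u\mid h_f,\ f<e\}=\frac{a+\#\{f<e:h_f=u\}}{W_e},\qquad W_e=a(v-1)+m(v-2)+j-1 .
\end{equation}
Thus a vertex $u\ge2$ attracts edges in proportion to its degree plus $a-m$, and $a=m$ is the model of Barab\'asi and Albert \cite{BA}. The degrees follow a power law with exponent $1+1/\chi>2$, where $\chi=m/(m+a)$.

Let $A$ be the symmetric adjacency matrix, with edges counted with multiplicity. Let $\lambda_1,\dots,\lambda_n$ be its eigenvalues, and put
\[
N_n(\lambda)=\#\{j:\lambda_j\le\lambda\},\qquad \mathcal N_n[\varphi]=\sum_{j=1}^n\varphi(\lambda_j),\qquad \mu_n=\frac1n\sum_{j=1}^n\delta_{\lambda_j}.
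\]
We write $\xi^\circ=\xi-\E\{\xi\}$. The measure $\mu_n$ is a basic example in the spectral theory of complex networks. It is far from the semicircle law and has power tails \cite{FDBV,DGMS}. Its convergence was studied in \cite{BES} for trees and in \cite{MV} for graphs, and it also follows from the local convergence of the graph \cite{BBCS,GHHR}. For the normalized Laplacian see \cite{Kh}.

Much less is known about spectral fluctuations of graphs with bounded mean degree. The Central Limit Theorem (CLT) for sufficiently regular $\varphi$ was proved for Erd\H os--R\'enyi graphs in \cite{ST,BGM}. It was recently obtained for random geometric graphs \cite{HNO} and weighted random connection models \cite{HNOS}, for $\varphi$ with two weak derivatives. Beyond polynomials, \cite{HNOS} requires an exponential moment of the vertex weights, which excludes power laws. For discontinuous statistics there are CLTs for eigenvalue multiplicities of recursive and binary increasing trees \cite{DW}, and for the counting function of Erd\H os--R\'enyi graphs whose mean degree grows as a power of $n$ \cite{He}.

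For preferential attachment graphs, limit laws are known for degree counts \cite{RS,BB} and triangle counts \cite{DT}. To our knowledge, the fluctuations of $\mu_n$ have remained open, even for smooth compactly supported $\varphi$. The method of moments does not apply directly, since $\mathrm{Tr}\,A^{2k}$ grows faster than $n$ when $k\chi>1$.

We solve this problem for the counting function itself. Set
\[
Z_n(\lambda)=n^{-1/2}N_n^\circ(\lambda).
\]

\begin{theorem}\label{t:1}
Let $m\ge2$ and $a>0$. There is a centered Gaussian process $Z$ such that $Z_n$ converges to $Z$ in distribution in $L^p(\R)$ for every $1\le p<\infty$. Moreover, the bounded Lipschitz distance between the laws of $Z_n(\lambda)$ and $Z(\lambda)$ tends to zero in $L^1(d\lambda)$.
\end{theorem}

For the Wasserstein distance $\mathcal W_1$, the case $p=1$ gives
\[
\sqrt n\,\mathcal W_1(\mu_n,\E\{\mu_n\})=\|Z_n\|_1\ \Rightarrow\ \|Z\|_1 .
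\]
The function $n^{-1/2}(\log|\det(A-\lambda)|)^\circ$ is $\pi$ times the Hilbert transform of $Z_n$. By the M.~Riesz theorem, it also has a Gaussian limit in $L^p(\R)$ for $1<p<\infty$. Theorem \ref{t:1} does not assert a CLT at an individual prescribed $\lambda$, and we do not claim that $\E\{\mu_n\}$ can be replaced by its limit.

The proof starts from martingale bounds for the variance and from a CLT for statistics smoothed by the Poisson kernel
\[
P_\eta(\lambda)=\frac{\eta}{\pi(\lambda^2+\eta^2)},
\]
a scheme used for Wigner matrices in \cite{Sh}. We write $A$ as a function of independent variables. Changing one of them may move many edges, but it is always a perturbation of rank at most two. This is why no condition on the degree exponent appears.

The difficulty is to remove the smoothing. At the level of $\sqrt n$, the function $P_\eta*N_n$ is a priori close to $N_n$ only when $\eta\ll n^{-1/2}$. Local convergence of the graph describes the resolvent $G(z)=(A-z)^{-1}$ only for fixed $\Im z$. The following local law connects the two scales.

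\begin{proposition}\label{p:loc}
Let $\rho$ be a uniform vertex and let $\lambda$ have the Cauchy density $P_1$, where $\rho$, $\lambda$ and $A$ are independent. Suppose that $\eta_n\to0$ and $\eta_n\ge n^{-1+\varepsilon}$ for some $\varepsilon>0$. Then for every $c>0$
\[
\lim_{\eta\to0}\limsup_{n\to\infty}\PP\{|G_{\rho\rho}(\lambda+i\eta_n)-G_{\rho\rho}(\lambda+i\eta)|>c\}=0 .
\]
\end{proposition}

Much more precise local laws are known for random regular graphs \cite{HY} and random lifts \cite{HX}, where the limiting Green function solves a finite system of equations. Here it is random and is not known explicitly. Instead of a quantitative stability analysis we use the case of equality in the Jensen inequality. This idea comes from the work of Aizenman, Sims and Warzel \cite{ASW} on absolutely continuous spectra of trees. We apply it with stationary weights on non-backtracking paths, of the type used by Anantharaman and Sabri \cite{AS}.

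Our second result concerns linear statistics and shows that the normalization is correct.

\begin{theorem}\label{t:2}
Let $\varphi$ be real and locally absolutely continuous, with $\varphi'\in L^1(\R)+L^\infty(\R)$. Then the limit $V[\varphi]=\lim n^{-1}\Var\{\mathcal N_n[\varphi]\}$ exists and is finite, and $n^{-1/2}\mathcal N_n^\circ[\varphi]$ converges in distribution to the centered Gaussian law with variance $V[\varphi]$. If $\varphi$ is not constant and $\lambda\varphi'(\lambda)\ge0$ almost everywhere, then $V[\varphi]>0$.
\end{theorem}

In particular, the energy $\sum|\lambda_j|$ of the graph has nondegenerate Gaussian fluctuations of order $\sqrt n$, even when the limiting degree distribution has infinite variance. Taking $\varphi'(\lambda)=\mathrm{sign}(\lambda)\one_S(\lambda)$ for a set $S$ of positive measure, we also see that $\Var\{Z(\lambda)\}>0$ for almost every $\lambda$.

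\section{Proofs}

We write $d_v$ for the degree of $v$ and $\one_v$ for the corresponding basis vector. Constants $C,c>0$ do not depend on $n$. The symbol $O_P$ denotes a bound in probability. On the closed upper half-plane, $\arg$ takes values in $[0,\pi]$.

We use the familiar edge copying construction of (\ref{model}), cf.\ \cite{BaBr}. Each edge $e$ independently chooses a \emph{pointer} $\omega_e$. The pointer equals each vertex $u<t_e$ with probability $a/W_e$, and each edge $f<e$ with probability $1/W_e$. Following the chain of pointers from $e$, we arrive at a vertex, which is $h_e$. Let $\ell_e$ be the number of edges in this chain, including $e$.

Given $e$, let $\omega'$ be obtained from $\omega$ by resampling $\omega_e$. Objects built from $\omega'$ carry a prime. Fix $p_0\in(1,1/\chi)$.

The first lemma collects the elementary properties of the graph. Part (c) is a weak form of expansion, cf.\ \cite{MPS}.

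\begin{lemma}\label{l:graph}
(a) We have $\E\{\sum_vd_v^{p_0}\}\le Cn$, and $\E\{\ell_e^r\}\le C_r$ for every $r>0$. For any random set $S$ of vertices,
\begin{equation}\label{UI}
\E\Big\{\sum_{u\in S}(1+d_u)\Big\}\le Cn\,(\E\{|S|\}/n)^{1-1/p_0}.
\end{equation}

(b) Let $e$ be an independent uniform edge. Suppose either that $x=h_e$ and $S$ is determined by $e$ and $(h_f)_{f\ne e}$, or that $x=h_e'$ and $S$ is determined by $e$ and $\omega$. In both cases $S$ may also depend on an independent variable $\lambda$. Then
\[
\PP\{x\in S\}\le C(\E\{|S|\}/n)^c .
\]

(c) For every $\theta\in(0,1/2)$ there is $\gamma>0$ such that, with probability tending to one, every set $S$ with $\theta n\le|S|\le(1-\theta)n$ is joined to its complement by at least $\gamma n$ edges.
\end{lemma}

\textit{Proof.} (a) Let $k$ be the current number of edges with head $v$. When an edge $e$ with $t_e>v$ is created, the expectation of $\Gamma(a+k+p_0)/\Gamma(a+k)$ is multiplied by $1+p_0/W_e$. Since $W_e=(a+m)t_e+O(1)$, we get $\E\{d_v^{p_0}\}\le C(n/v)^{p_0\chi}$. Summation over $v$ proves the first bound, and the H\"older inequality gives (\ref{UI}). Every pointer is a vertex with probability at least $a/(a+m)$, so $\ell_e$ has a geometric tail.

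(b) The probability of a given collection of heads is
\[
\prod_u a(a+1)\cdots(a+k_u-1)\Big/\prod_fW_f ,
\]
where $k_u$ is the number of heads equal to $u$. Given the other heads, $h_e$ therefore equals $u<t_e$ with probability proportional to $a+\#\{f\ne e:h_f=u\}$. Given $\omega$, the law of $h'_e$ is (\ref{model}). In both cases the conditional probability of $x=u$ is at most $(a+d_u)/(a(t_e-1))$. Separating the event $t_e-1\le\theta n$ and using (\ref{UI}), we obtain
\[
\PP\{x\in S\}\le2\theta+C\theta^{-1}(\E\{|S|\}/n)^{1-1/p_0}.
\]
It remains to optimize in $\theta$.

(c) The edges $(v,1)$ form a spanning tree. Hence a partition into two sides is determined by the set $B$ of those $v$ for which $(v,1)$ is cut. Fix $B$ and build the partition as the graph grows. The side of $v$ is then known before $(v,2)$ is created.

If both final sides have at least $\theta n$ elements, then for every $v>(1-\theta/2)n+1$ both sides contain at least $\theta n/2$ vertices smaller than $v$. Whenever this last condition holds, $(v,2)$ is cut with conditional probability at least $c\theta$. Comparison with a binomial variable shows that the probability of having both sides of size at least $\theta n$ and fewer than $c'\theta^2n$ cut edges is at most $e^{-c'\theta^2n}$. For small $\gamma$, the sum of this bound over all $B$ with $|B|\le\gamma n$ tends to zero. $\square$

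\medskip

By (\ref{UI}), a fixed-radius neighborhood of a set of small expected density has small expected density. Therefore any bound in probability for a uniform vertex or edge also holds throughout a fixed-radius ball around it. We use this without further comment.

We need local convergence for several copies of the pointers at once. For one copy it gives the P\'olya point tree of \cite{BBCS,GHHR}. Take a fixed number of independent copies of $\omega$, and give each copy a color. Let $\mathcal H$ be the graph whose nodes are the vertices and the edges of the model, and in which each $e$ is linked to $t_e$ and to its pointer of each color. A node has a \emph{type}, which is ``vertex'' or the index $j$ of an edge, and a \emph{time}, which is $v/n$ or $t_e/n$.

\begin{lemma}\label{l:tree}
Take one or two nodes of fixed types whose times tend to distinct points of $(0,1)$. Their neighborhoods in $\mathcal H$, with types, times and colors, converge in law to those of independent locally finite trees. The law of each tree depends only on the type and the limiting time of its root. Almost surely, distinct vertices of these trees have distinct times, and only finitely many chains of pointers lead to any given node.
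\end{lemma}

\textit{Proof.} Explore the neighborhoods one node at a time. An unexplored pointer issued at time $x$ lands at a time which is asymptotically uniform on $(0,x)$. In the limit its target is a vertex with probability $a/(a+m)$, and an edge of a given type with probability $1/(a+m)$.

A node at time $x$ has weight $b=a$ if it is a vertex and $b=1$ if it is an edge. It receives the pointer of a later edge $f$ with probability $b/W_f$, independently over $f$. For each type and color, the times of these edges thus converge to a Poisson process on $(x,1)$ with intensity $b\,ds/((a+m)s)$.

The times met in a fixed number of steps are bounded away from zero in probability, and the number of nodes met is bounded in probability. Conditioning on the earlier steps only forbids a bounded number of targets, so it changes the above probabilities by a factor $1+o(1)$. With probability tending to one, no newly revealed pointer leads back to a vertex already met, or to an edge with such a tail. This proves convergence and independence.

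The times of distinct vertices differ because the laws above are continuous. Finally, the nodes whose chains lead to a given node at time $x$ are obtained from finitely many birth processes on $(x,1)$ with bounded individual rates. So there are finitely many of them. $\square$

\medskip

Since $\ell_e$ has a geometric tail, a ball of fixed radius in the graph (\ref{model}) is determined by a ball of $\mathcal H$ whose radius is bounded in probability. A cycle in the graph gives a cycle in $\mathcal H$. Hence the graph rooted at $\rho$ converges locally in law to a random tree $T$. We retain the times as marks, so that the vertices of $T$ can be named by ordering neighbors. Every vertex of $T$ is the tail of $m$ edges. Therefore
\begin{equation}\label{deg}
\text{all degrees in $T$ are at least 2, and every edge has an end of degree at least 3.}
\end{equation}

Any local limit of uniformly rooted finite marked graphs is unimodular \cite{AL}. In particular, it satisfies the mass transport identity $\E\{\sum_{u\sim\rho}M(\rho,u)\}=\E\{\sum_{u\sim\rho}M(u,\rho)\}$ for every $M\ge0$ defined without reference to the root. Also, a property which holds almost surely at the root holds almost surely at all vertices.

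The adjacency operator of a unimodular locally finite graph is almost surely essentially self-adjoint on finitely supported vectors \cite{Bo}. Convergence on a core implies strong resolvent convergence. So for fixed $z$ the resolvent entries near $\rho$ converge to those of $T$, jointly with the graph, and the same holds after an edge is removed. Let $G^{[R]}_v$ be the diagonal entry at $v$ of the resolvent of the ball of radius $R$ around $v$. The same argument, applied to the balls of $T$, gives
\begin{equation}\label{ball}
\lim_{R\to\infty}\limsup_{n\to\infty}\E\{|G_{\rho\rho}(z)-G^{[R]}_\rho(z)|\}=0 .
\end{equation}

We also need a form of the Kolmogorov inequality. Let $F(z)=((H-z)^{-1}y,y)$, where $H$ is self-adjoint and $\|y\|=1$. Then
\begin{equation}\label{Kol}
\int|F(\lambda+i\eta)|^{\pm1/2}P_1(\lambda)\,d\lambda\le\sqrt2\,|F(i+i\eta)|^{\pm1/2}\le C(1+\|Hy\|),\qquad0\le\eta\le1 .
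\end{equation}
Indeed, $\Re(-iF)^{\pm1/2}$ is a positive harmonic function lying between $|F|^{\pm1/2}/\sqrt2$ and $|F|^{\pm1/2}$. This gives the first inequality. For the second, note that $|F(is)|\le1$ and $\Im F(is)\ge s/(s^2+\|Hy\|^2)$ for $1\le s\le2$.

\medskip

\textit{Proof of Proposition \ref{p:loc}.} Put $z_n=\lambda+i\eta_n$.

\emph{Step 1. Approximate tree equations.} For an edge $e$ with ends $u,v$, let $G^{(e)}$ be the resolvent of the graph without $e$. Set $\zeta^n_{uv}=G^{(e)}_{uu}$ and $r_e=G^{(e)}_{uv}$. The resolvent identity and the equation $G(A-z)=I$ give
\begin{equation}\label{exact}
(1+r_e)G_{vu}=r_e-G_{vv}\zeta^n_{uv},\qquad(1+r_e)G_{vv}=\zeta^n_{vu}(1-G_{vu}),\qquad\sum_{u\sim v}G_{vu}=1+zG_{vv}.
\end{equation}
By (\ref{Kol}), the values $G_{vv}(z_n)$ and $\zeta^n_{uv}(z_n)$ near $\rho$, as well as their inverses, are $O_P(1)$.

The matrix $G^{(e)}$ is determined by the heads other than $h_e$, and
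\begin{equation}\label{Ward}
\sum_x|G^{(e)}_{t_ex}(z_n)|^2=\eta_n^{-1}\Im G^{(e)}_{t_et_e}(z_n).
\end{equation}
At most $n/K$ terms of this sum exceed $K$ times their average. Lemma \ref{l:graph}(b) therefore gives $r_e(z_n)=O_P((n\eta_n)^{-1/2})=O_P(n^{-\varepsilon/2})$ for a uniform edge. It follows from (\ref{exact}) that near $\rho$ the equations
\begin{equation}\label{cav}
\frac1{G_{vv}}=-z-\sum_{u\sim v}\zeta_{uv},\qquad\frac1{\zeta_{vw}}=\frac1{G_{vv}}+\zeta_{wv}
\end{equation}
hold for $\zeta=\zeta^n$ and $z=z_n$, with errors $O_P(n^{-\varepsilon/2})$. Taking imaginary parts, we get
\begin{equation}\label{imag}
\Im\zeta^n_{vw}=|\zeta^n_{vw}|^2\Big(\eta_n+\sum_{u\sim v,\,u\ne w}\Im\zeta^n_{uv}\Big)+O_P(n^{-\varepsilon/2}).
\end{equation}

On $T$ we have $r_e=0$, so (\ref{cav}) holds exactly. Let $g_v$ and $\zeta_{uv}$ be the boundary values at $\lambda+i0$ of the corresponding functions on $T$. They are almost surely finite and nonzero, and they solve (\ref{cav}) with $z=\lambda$.

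\emph{Step 2. Passage to the limit.} Put
\[
I_{uv}=\Im\zeta^n_{uv}(z_n)+n^{-\varepsilon/3},\qquad X_{uv}=I_{uv}/I_*,\qquad X_v=\max_{u\sim v}X_{uv},
\]
where $I_*$ is a median of the $n$ numbers $\max_{u\sim v}I_{uv}$. Regard $\lambda$, $G_{vv}(z_n)$, $\zeta^n_{uv}(z_n)$ and $X_{uv}\in[0,\infty]$ as marks on the graph. They are tight. Consider a subsequential local limit, with marks $\lambda,\hat g_v,\hat\zeta_{uv},X_{uv}$ on $T$. It is unimodular, and $\hat g,\hat\zeta$ are finite, nonzero and solve (\ref{cav}) with $z=\lambda$. We shall prove that in every such limit
\begin{equation}\label{claim}
\hat g_v=g_v,\qquad\hat\zeta_{uv}=\zeta_{uv}.
\end{equation}
Then $(G_{\rho\rho}(z_n),G_{\rho\rho}(\lambda+i\eta))$ converges in law to the pair of values of the Green function of $T$ at $\lambda+i0$ and $\lambda+i\eta$. The proposition follows.

We prove (\ref{claim}) by induction on $k\ge1$, for sequences satisfying in addition $\eta_n\ge n^{-k\varepsilon/4}$. For $k\ge4/\varepsilon$ this is no restriction. Put
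\[
\eta_n'=\max\{\eta_n,n^{-(k-1)\varepsilon/4}\},\qquad M_{uv}=\Im\zeta^n_{uv}(\lambda+i\eta'_n),
\]
and include $M_{uv}$ among the marks. For $k=1$ we have $\eta'_n=1$, so the limit of $M_{uv}$ is positive. For $k>1$ the limit is $\Im\zeta_{uv}$, by the induction hypothesis. Since $\eta^{-1}\Im\zeta^n_{uv}(\lambda+i\eta)$ decreases in $\eta$,
\begin{equation}\label{mono}
\Im\zeta^n_{uv}(z_n)\ge n^{-\varepsilon/4}M_{uv}.
\end{equation}

\emph{Step 3. Mean values.} Put $L_{uv}=\log\hat\zeta_{uv}-\log\zeta_{uv}$. Let $L$ be the sum of $L_{uv}$ over a finite family of directed edges of $T$, specified by their names. For real $s$, the function $F_n(z)=\exp\{is\sum\log\zeta^n_{uv}(z)\}$ is analytic and bounded in the upper half-plane, uniformly in $n$. Hence
\[
\int F_n(\lambda+i\eta_n)P_y(x-\lambda)\,d\lambda=F_n(x+iy+i\eta_n).
\]
Jointly with the graph, the right side converges to the value at $x+iy$ of the same function on $T$. That value is the Poisson integral of its boundary values.

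Multiply by a bounded continuous local function of the graph, take expectations, and pass to the limit. The kernels $P_y(x-\cdot)$ span a dense subspace of $L^1(\R)$, so we obtain $\E\{e^{isL}\mid T,\lambda\}=1$.

By (\ref{Kol}) and the Fatou lemma, $L$ has all conditional moments, and
\begin{equation}\label{Lint}
\E\{|L_{vw}|\mid T\}\le C\log(2+d_v).
\end{equation}
Differentiating twice at $s=0$, we find that $L$ and $L^2$ have conditional mean zero. Thus
\begin{equation}\label{bary}
\E\{L\mid T,\lambda\}=0,\qquad\E\{(\Re L)^2\mid T,\lambda\}=\E\{(\Im L)^2\mid T,\lambda\}.
\end{equation}
If $\zeta_{uv}$ is real, then $\Im L_{uv}$ has a fixed sign given $T$ and $\lambda$. The first relation gives $\Im L_{uv}=0$, and the second then gives $\hat\zeta_{uv}=\zeta_{uv}$.

\emph{Step 4. Two dichotomies.} Let $\mathcal Y$ be a set of directed edges of $T$, defined from the marks without reference to the root. Suppose that $uv\in\mathcal Y$ implies $vw\in\mathcal Y$ for all neighbors $w\ne u$ of $v$. We claim that almost surely $\mathcal Y$ is empty or contains all directed edges.

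Let $k_v^{\rm in}$ and $k_v^{\rm out}$ count the edges of $\mathcal Y$ entering and leaving $v$. If $k_v^{\rm in}=1$, then $k_v^{\rm out}\ge d_v-1$. If $k_v^{\rm in}\ge2$, then $k_v^{\rm out}=d_v$. So $k_v^{\rm out}\ge k_v^{\rm in}$ always. The mean degree is finite, and mass transport forces equality.

At a vertex of degree at least 3, equality means that either all or none of the $2d_v$ incident directed edges belong to $\mathcal Y$. By (\ref{deg}), $\mathcal Y$ is then invariant under reversal of edges. Since $T$ is connected, the claim follows.

By (\ref{cav}), the claim applies to $\{uv:\Im\zeta_{uv}>0\}$. If this set is empty, (\ref{claim}) follows from Step 3. It remains to treat the event
\[
\Omega=\{\Im\zeta_{uv}>0\text{ for all }uv\},
\]
which is determined by $T$ and $\lambda$.

Next, (\ref{imag}) shows that near $\rho$, with probability tending to one,
\begin{equation}\label{Ilow}
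I_{vw}\ge|\zeta^n_{vw}|^2\sum_{u\ne w}\Im\zeta^n_{uv}+\tfrac12n^{-\varepsilon/3}.
\end{equation}
In the limit this gives $X_{vw}\ge\min\{|\hat\zeta_{vw}|^2,1/2\}X_{uv}$ for $u\ne w$. So the claim applies to $\{X_{uv}=\infty\}$ and to $\{X_{uv}>0\}$. Hence the $X_{uv}$ are all infinite, all zero, or all finite and positive.

We exclude the first two cases. For $K>1$, the set $\{v:X_v>K\}$ in the finite graph has at most $n/2$ elements. For $K$ outside a countable set, Lemma \ref{l:graph}(c) and (\ref{UI}) give in the limit
\[
\E\{\#\{u\sim\rho:X_u\le K<X_\rho\}\}\ge\gamma(\theta)\big(\PP\{X_\rho>K\}-\theta\big).
\]
The left side tends to zero as $K\to\infty$, because finite and infinite values do not coexist. Since $\theta$ is arbitrary, $X_\rho<\infty$ almost surely. The sets $\{v:X_v<1/K\}$ show in the same way that $X_\rho>0$.

By (\ref{mono}), $\Im\zeta^n_{uv}/I_{uv}\ge M_{uv}/(M_{uv}+n^{-\varepsilon/12})$. On $\Omega$ the limit of $M_{uv}$ is positive, so (\ref{Ilow}) yields
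\begin{equation}\label{super}
X_{vw}\ge|\hat\zeta_{vw}|^2\sum_{u\sim v,\,u\ne w}X_{uv}\qquad\text{on }\Omega .
\end{equation}

\emph{Step 5. Equality in the Jensen inequality.} On $\Omega$, for distinct neighbors $u,w$ of $v$, put
\[
q_{uvw}=|g_v|^2\,\Im\zeta_{uv}\,\Im\zeta_{wv},\qquad
q_{vw}=\sum_{u\ne w}q_{uvw}=\frac{\Im\zeta_{vw}\,\Im\zeta_{wv}}{|1-\zeta_{vw}\zeta_{wv}|^2}.
\]
The last equality follows from (\ref{cav}). We have $q_{uvw}=q_{wvu}>0$, $q_{vw}=q_{wv}$, and $\sum_{u,w}q_{uvw}\le1$. Define a finite measure by
\[
Q\{F\}=\E\Big\{\one_\Omega\sum_{u\ne w}q_{u\rho w}F(u,w)\Big\},
\]
where the sum is over ordered pairs of distinct neighbors of $\rho$. Put
\[
Y_{uv}=\log\frac{X_{uv}}{\Im\zeta_{uv}},\qquad J(u,w)=\log\Big(\sum_{x\ne w}\frac{q_{x\rho w}}{q_{\rho w}}e^{Y_{x\rho}}\Big)-Y_{u\rho}.
\]
Dividing (\ref{super}) by $\Im\zeta_{\rho w}=|\zeta_{\rho w}|^2\sum_{x\ne w}\Im\zeta_{x\rho}$, we get
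\begin{equation}\label{Jen}
Y_{\rho w}-Y_{u\rho}\ge2\Re L_{\rho w}+J .
\end{equation}

By (\ref{Lint}) and Lemma \ref{l:graph}(a), $L_{\rho w}$ is $Q$-integrable. The weights depend only on $T$ and $\lambda$, so (\ref{bary}) gives $Q\{L_{\rho w}\}=0$. By the definition of $J$, $Q\{e^{-J}\}=Q\{1\}$. Hence the negative part of $J$ is integrable, and
\[
Q\{J\}=Q\{J+e^{-J}-1\}\ge0,
\]
with equality only if $J=0$.

On the other hand, the symmetry of the weights and mass transport show that $Y_{\rho w}$ and $Y_{u\rho}$ have the same distribution under $Q$. The difference of their truncations to $[-K,K]$ therefore has integral zero. Its negative part is dominated by that of $Y_{\rho w}-Y_{u\rho}$, which is integrable by (\ref{Jen}). The Fatou lemma gives $Q\{Y_{\rho w}-Y_{u\rho}\}\le0$.

Thus $J=0$ and (\ref{Jen}) is an equality. So, almost surely on $\Omega$,
\begin{equation}\label{cocycle}
Y_{vw}=Y_{uv}+2\Re L_{vw}\qquad\text{for every $v$ and all distinct neighbors $u,w$ of $v$.}
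\end{equation}

\emph{Step 6. Identification of the limit.} By (\ref{cocycle}), $Y$ takes a single value on all edges entering a given vertex of degree at least 3. Let $v$ be such a vertex and let $w\sim v$. If $d_w\ge3$, put
\[
\Pi_w=\zeta_{vw}\zeta_{wv}.
\]
If $d_w=2$, its other neighbor $u$ has degree at least 3 by (\ref{deg}), and we put
\[
\Pi_w=\zeta_{vw}\zeta_{wu}\zeta_{uw}\zeta_{wv}.
\]
Define $\hat\Pi_w$ in the same way from $\hat\zeta$.

Add the relations (\ref{cocycle}) along the path $vw$, or $vwu$, and back. The values of $Y$ cancel, so the sum $L$ over the two or four directed edges has $\Re L=0$. By (\ref{bary}), $L=0$. Hence $\hat\Pi_w=\Pi_w$.

These products determine the solution of (\ref{cav}). Indeed, $g_v=\zeta_{vw}/(1-\zeta_{vw}\zeta_{wv})$. When $d_w=2$, we also have $\zeta_{wv}=-(\lambda+\zeta_{uw})^{-1}$ and $\zeta_{wu}=-(\lambda+\zeta_{vw})^{-1}$. Substitution gives
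\begin{equation}\label{Pi}
\frac{\Pi_w}{1-\Pi_w}=\begin{cases}g_v\zeta_{wv},&d_w\ge3,\\ g_v(\zeta_{wv}+1/\lambda),&d_w=2.\end{cases}
\end{equation}
If $v$ has $l$ neighbors of degree 2, the first equation of (\ref{cav}) becomes
\[
(\lambda-l/\lambda)\,g_v=-1-\sum_{w\sim v}\frac{\Pi_w}{1-\Pi_w}.
\]
The same identities hold with hats. Almost surely $\lambda^2$ is not an integer, so $\hat g_v=g_v$. Then (\ref{Pi}) gives $\hat\zeta_{wv}=\zeta_{wv}$, and (\ref{cav}) gives $\hat\zeta_{vw}=\zeta_{vw}$. By (\ref{deg}) this covers all edges, and (\ref{cav}) then gives $\hat g=g$ at all vertices. This proves (\ref{claim}). $\square$

\medskip

We turn to the variance bounds. Let $D_e$ be the set of edges whose pointer chain contains $e$. It does not depend on $\omega_e$. Resampling $\omega_e$ moves the heads of exactly these edges from $h=h_e$ to $h'=h'_e$. Thus
\[
A'-A=by^T+yb^T,\qquad b=\sum_{f\in D_e}\one_{t_f},\qquad y=\one_{h'}-\one_h .
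\]
If $h\ne h'$, the matrices $A$ and $A'$ have the same compression $A_\perp$ to the orthogonal complement of $y$. Let $N_\perp$ be its counting function. Interlacing gives $N_n-N_\perp\in\{0,1\}$. Since $(G(z)y,y)=2\det(A_\perp-z)/\det(A-z)$, the Poisson integral of $N_n-N_\perp$ is $\pi^{-1}\arg(G(z)y,y)$. Therefore $\xi_e=N_n-N_n'$ satisfies
\begin{equation}\label{ssf}
|\xi_e|\le1,\qquad\pi\,(P_\eta*\xi_e)(\lambda)=\arg(G(z)y,y)-\arg(G'(z)y,y),\quad z=\lambda+i\eta ,
\end{equation}
where $G'(z)=(A'-z)^{-1}$. If $h=h'$, then $\xi_e=0$. We use the martingale bound for the variance in the Efron--Stein form
\begin{equation}\label{ES}
\Var\{\Phi\}\le\frac12\sum_e\E\{|\Phi(\omega)-\Phi(\omega')|^2\}.
\end{equation}

\begin{proposition}\label{p:var}
There is $\alpha>0$ such that, for every $r\ge1$,
\begin{equation}\label{var}
\sup_\lambda\E\{|Z_n(\lambda)|^r\}\le C_r,\qquad\int(1+|\lambda|)^{1+\alpha}\,\E\{Z_n^2(\lambda)\}\,d\lambda\le C .
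\end{equation}
Moreover, for every $K>0$,
\begin{equation}\label{equi}
\lim_{\eta\to0}\limsup_{n\to\infty}\E\Big\{\int_{-K}^K|Z_n-P_\eta*Z_n|\,d\lambda\Big\}=0 .
\end{equation}
\end{proposition}

\textit{Proof.} The first bound follows from $|\xi_e|\le1$ and the bounded differences inequality.

For the second, let $0<\alpha\le1$. Let $\lambda_j(s)$ and $\psi_j(s)$ be analytic eigenvalues and orthonormal eigenvectors of $A_s=A+s(A'-A)$. Then $d\lambda_j/ds=2(\psi_j,b)(\psi_j,y)$. By the Schwarz and Jensen inequalities,
\begin{align*}
\int(1+|\lambda|)^{1+\alpha}|\xi_e|\,d\lambda
&\le2\int_0^1\sum_j(1+|\lambda_j|)^{1+\alpha}|(\psi_j,b)(\psi_j,y)|\,ds\\
&\le C\int_0^1\|(1+|A_s|)b\|\;\|(1+|A_s|)y\|^\alpha\,ds .
\end{align*}
The quantity $U_e=\sum_{f\in D_e}d_{t_f}$ is the same for $\omega$ and $\omega'$, and it bounds both $\|b\|$ and $\|A_sb\|$. Also $\|A_sy\|\le d_h+d_{h'}\le d_h+d'_{h'}$. The pair $(\omega,\omega')$ is exchangeable, so (\ref{ES}) bounds the integral in (\ref{var}) by
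\[
\frac Cn\E\Big\{\sum_eU_ed_{h_e}^\alpha\Big\}=\frac Cn\E\Big\{\sum_f\ell_f\,d_{t_f}\,d_{h_f}^\alpha\Big\}.
\]
Now $\sum_fd_{t_f}^{p_0}\le m\sum_vd_v^{p_0}$ and $\sum_fd_{h_f}^{p_0-1}\le\sum_vd_v^{p_0}$. Choose $\alpha$ so that $1/p_0+\alpha/(p_0-1)<1$. The H\"older inequality and Lemma \ref{l:graph}(a) then prove (\ref{var}).

To prove (\ref{equi}), take $\eta_n=n^{-2/3}$. A unit step at $x$ differs from its convolution with $P_{\eta_n}$ by at most $\min\{1,\eta_n/|\lambda-x|\}$. Hence
\[
\int_{-K}^K|Z_n-P_{\eta_n}*Z_n|\,d\lambda\le C_K\,n^{1/2}\eta_n\log n\to0 .
\]
Let $e$ be uniform, let $\lambda$ have density $P_1$, and put
\begin{equation}\label{F}
F(z)=(G(z)y,y)=G_{hh}(z)+G_{h'h'}(z)-2G_{hh'}(z).
\end{equation}
By (\ref{ssf}), (\ref{ES}) and exchangeability,
\begin{equation}\label{twoscale}
\int_{-K}^K\E\{|(P_{\eta_n}-P_\eta)*Z_n|^2\}\,d\lambda\le C_K\E\{\one_{h\ne h'}|\arg F(\lambda+i\eta_n)-\arg F(\lambda+i\eta)|^2\}.
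\end{equation}

Proposition \ref{p:loc} remains true with $h$ or $h'$ in place of $\rho$, by (\ref{UI}) and Lemma \ref{l:graph}(b). The analog of (\ref{Ward}) for the row $h$ of $G$, together with Lemma \ref{l:graph}(b), shows that $G_{hh'}\to0$ in probability at both points. So the two values of $F$ in (\ref{twoscale}) become close in probability as $n\to\infty$ and then $\eta\to0$.

Finally, $\|Ay\|\le d_h+d_{h'}=O_P(1)$. By (\ref{Kol}), $1/F(\lambda+i\eta_n)=O_P(1)$ on $\{h\ne h'\}$. Since $\arg$ is bounded, and uniformly continuous away from zero, the right side of (\ref{twoscale}) tends to zero in the same limit. $\square$

\medskip

The next lemma is the CLT for smoothed statistics.

\begin{lemma}\label{l:clt}
Let $\Phi=\sum_lc_l(P_{y_l}*N_n)(x_l)$ be a fixed finite real linear combination, with $y_l>0$. Then $n^{-1}\Var\{\Phi\}$ has a finite limit $V$, and $n^{-1/2}\Phi^\circ$ converges in distribution to the centered Gaussian law with variance $V$.
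\end{lemma}

\textit{Proof.} By (\ref{ssf}), the martingale differences
\[
\Delta_e=\E\{\Phi\mid\omega_{\le e}\}-\E\{\Phi\mid\omega_{<e}\}
\]
are uniformly bounded. By the martingale CLT \cite[Theorem 3.2]{HH}, it suffices to show that $n^{-1}\sum_e\Delta_e^2$ converges in $L^1$ to a constant.

Take independent copies $\omega^1,\dots,\omega^4$ of $\omega$, and put
\[
\nabla^i_e=\Phi(\omega_{\le e},\omega^i_{>e})-\Phi(\omega_{<e},\omega^i_{\ge e}),\qquad\text{so that}\quad\Delta_e=\E\{\nabla^i_e\mid\omega\}.
\]
The two configurations here have the same joint law as $(\omega,\omega')$. Express $\nabla^i_e$ by (\ref{ssf}). In each of the two graphs replace (\ref{F}) by $G^{[R]}_h+G^{[R]}_{h'}$, and call the result $\nabla^i_{e,R}$. We set it equal to zero if $h=h'$.

For uniform $e$ and fixed $z$, we have $G_{hh'}\to0$ in probability, as above. Also $\Im F(z)$ is bounded away from zero in probability on $\{h\ne h'\}$, since $\|Ay\|=O_P(1)$. So (\ref{ball}) and Lemma \ref{l:graph} give
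\begin{equation}\label{approx}
\lim_{R\to\infty}\limsup_{n\to\infty}\frac1n\sum_e\E\{|\nabla^i_e-\nabla^i_{e,R}|\}=0 .
\end{equation}

Put $\Delta_{e,R}=\E\{\nabla^i_{e,R}\mid\omega\}$. Then
\[
\E\{\Delta_{e,R}^2\}=\E\{\nabla^1_{e,R}\nabla^2_{e,R}\},\qquad
\E\{\Delta_{e,R}^2\Delta_{f,R}^2\}=\E\{\nabla^1_{e,R}\nabla^2_{e,R}\nabla^3_{f,R}\nabla^4_{f,R}\}.
\]
Build $\mathcal H$ from all five copies. The variables $\nabla^i_{e,R}$ are bounded. They are determined by a neighborhood of $e$ in $\mathcal H$ whose radius is bounded in probability, together with the order of its nodes.

Let $e$ and $f$ have types $j,j'$, and let their times tend to distinct points $x,x'\in(0,1)$. By Lemma \ref{l:tree}, the first expectation has a limit $v_j(x)$, and the second tends to $v_j(x)v_{j'}(x')$. By bounded convergence,
\[
\frac1n\sum_e\Delta_{e,R}^2\to V_R=\sum_{j=1}^m\int_0^1v_j(x)\,dx\qquad\text{in }L^2 .
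\]
Now (\ref{approx}) shows that $V_R$ is a Cauchy sequence and that $n^{-1}\sum_e\Delta_e^2$ tends to its limit in $L^1$. $\square$

\medskip

\textit{Proof of Theorem \ref{t:1}.} Put $\sigma_n(\lambda)=\E^{1/2}\{Z_n^2(\lambda)\}$. By (\ref{var}) and the Schwarz inequality,
\begin{equation}\label{sigma}
\sigma_n\le C,\qquad\int_{|\lambda|>K}\sigma_n\,d\lambda\le C(1+K)^{-\alpha/2},\qquad\E\{|Z_n(\lambda)|^r\}\le C_r\sigma_n(\lambda)\quad(r\ge1).
\end{equation}
In particular, $\E\{\|Z_n\|_r^r\}\le C_r$.

The operator $f\mapsto\one_{[-K,K]}(P_\eta*f)$ is compact on $L^1(\R)$, by the Arzel\`a--Ascoli theorem. By (\ref{equi}) and (\ref{sigma}), suitable $K$ and $\eta$ make the expected $L^1$ distance between $Z_n$ and its image arbitrarily small for all large $n$. Hence $Z_n$ is tight in $L^1$. A set which is relatively compact in $L^1$ and bounded in $L^{2p}$ is relatively compact in $L^p$. So $Z_n$ is tight in every $L^p$, $1\le p<\infty$.

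Let $f\in L^1+L^\infty$ be real. For any finite linear combination $\tilde f$ of Poisson kernels,
\[
\E^{1/2}\Big\{\Big|\int(f-\tilde f)Z_n\,d\lambda\Big|^2\Big\}\le\int|f-\tilde f|\,\sigma_n\,d\lambda .
\]
By (\ref{sigma}), the right side can be made arbitrarily small uniformly in $n$: first cut off the bounded part of $f$ outside $[-K,K]$, and then approximate in $L^1$. Lemma \ref{l:clt} therefore implies that
\begin{equation}\label{fdd}
\Var\Big\{\int fZ_n\,d\lambda\Big\}\to V_f<\infty,\qquad\E\Big\{\exp\Big(is\int fZ_n\,d\lambda\Big)\Big\}\to e^{-s^2V_f/2}.
\end{equation}
The dual of $L^p$ is contained in $L^1+L^\infty$. Thus all limit points of $Z_n$ have the same centered Gaussian law, and the first assertion is proved.

For fixed $\eta$ and $\lambda$, the variable $(P_\eta*Z_n)(\lambda)$ converges in law to $(P_\eta*Z)(\lambda)$. Also $\E\{\|P_\eta*Z-Z\|_1\}\to0$ as $\eta\to0$. Together with (\ref{equi}) and the tail bound in (\ref{sigma}), this proves the second assertion. $\square$

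\medskip

\textit{Proof of Theorem \ref{t:2}.} Integration by parts gives $n^{-1/2}\mathcal N_n^\circ[\varphi]=-\int\varphi'Z_n\,d\lambda$. So the convergence follows from (\ref{fdd}).

It remains to prove positivity. Let $\varphi$ be nonconstant, with $\lambda\varphi'(\lambda)\ge0$. We may assume $\varphi(0)=0$, so that $\varphi\ge0$. We shall show that $\E\{\mathcal N_n[\varphi]\}$ grows linearly, and that this is incompatible with $V[\varphi]=0$.

Suppose that the ball of radius 2 around $u$ is a tree and that $u$ has $k$ neighbors of degree $m$. Let $b$ be the indicator vector of these neighbors. Then $Ab=k\one_u+\tilde b$ with $\|\tilde b\|^2=k(m-1)$. Writing $k\one_u=(A-i)b+ib-\tilde b$, we get $\|G(i)\one_u\|\le Ck^{-1/2}$.

In the limit of Lemma \ref{l:tree}, a vertex at time $x<1/2$ receives before time $1/2$ a Poisson number of pointers, with mean $c\log(1/(2x))$. Each of the corresponding edges is, independently and with probability bounded below, the target of a pointer from a vertex of degree $m$ born after time $1/2$. So $k\to\infty$ in probability as $x\to0$. For $u$ uniform on $\{1,\dots,\lfloor\gamma n\rfloor\}$, we conclude that
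\begin{equation}\label{hub}
\lim_{\gamma\to0}\limsup_{n\to\infty}\E\{\|G(i)\one_u\|\}=0 .
\end{equation}

The spectral measures of these vertices thus escape to infinity, so the limit of $\E\{\mu_n\}$ has unbounded support. This limit is symmetric, because $T$ is bipartite. Since $\varphi$ is bounded below by a positive constant on a half-line,
\begin{equation}\label{linear}
\liminf_{n\to\infty}n^{-1}\E\{\mathcal N_n[\varphi]\}>0 .
\end{equation}

Take the graph on $n-1$ vertices, with resolvent $G$, and join a new vertex to $\mathbf u=(u_1,\dots,u_m)$. Let $\Xi(\mathbf u)$ be the resulting increment of $\mathrm{Tr}\,\varphi(A)$. Let $\xi$ be the increment of the counting function minus $\one_{[0,\infty)}$. By interlacing, $|\xi|\le1$ and $\lambda\xi(\lambda)\le0$. Hence
\[
\Xi=\int|\varphi'||\xi|\,d\lambda,\qquad\int|\lambda||\xi|\,d\lambda\le m^2,
\]
where the second relation comes from the increment of $\mathrm{Tr}\,A^2$. In particular, $0\le\Xi\le C$. With $b=\sum_j\one_{u_j}$, the Schur complement formula gives
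\[
\pi(P_\eta*\xi)(\lambda)=\arg z-\arg\big(z+(G(z)b,b)\big),\qquad z=\lambda+i\eta .
\]
If $\|G(i)b\|\to0$ along any sequence, then $(G(z)b,b)\to0$ for every $z$. So $\xi\to0$ in the weak-$*$ topology of $L^\infty$, and the bound on $\int|\lambda||\xi|\,d\lambda$ gives $\Xi=-\int\varphi'\xi\,d\lambda\to0$.

Let $\Xi_n(\theta)$ be the expectation of $\Xi$ when the $u_j$ are uniform on $\{1,\dots,\lfloor\theta n\rfloor\}$, independently of each other and of the graph. By (\ref{hub}),
\begin{equation}\label{small}
\lim_{\gamma\to0}\limsup_{n\to\infty}\Xi_n(\gamma)=0 .
\end{equation}

Fix $0<\gamma<\theta<1$. For $v>\theta n$, let $B_v$ be the following event: no pointer goes to $v$ or to an edge with tail $v$, and the $m$ pointers $\mathbf u_v$ of $v$ are vertices not exceeding $\theta n$. Then $\PP\{B_v\}\ge c_\theta>0$. The event restricts each pointer separately. Given $B_v$, the vector $\mathbf u_v$ is therefore uniform, and the graph without $v$ is, after relabeling, an independent copy of the model on $n-1$ vertices.

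Put
\[
\psi(\mathbf u)=1-\Big(\frac{\lfloor\theta n\rfloor}{\lfloor\gamma n\rfloor}\Big)^m\one_{\{\max_ju_j\le\gamma n\}},\qquad\Sigma=\sum_{v>\theta n}\one_{B_v}\psi(\mathbf u_v).
\]
The summands are bounded and centered. They are uncorrelated, since $\mathbf u_v$ and $\mathbf u_w$ are independent and uniform given $B_v\cap B_w$. Hence $\E\{\Sigma^2\}\le Cn$, while
\[
\E\{\mathcal N_n^\circ[\varphi]\,\Sigma\}=\big(\Xi_n(\theta)-\Xi_n(\gamma)\big)\sum_{v>\theta n}\PP\{B_v\}.
\]

Suppose that $V[\varphi]=0$. Then the left side is $o(n)$, so $\Xi_n(\theta)-\Xi_n(\gamma)\to0$. By (\ref{small}), $\Xi_n(\theta)\to0$ for every $\theta<1$. Since $\Xi$ is bounded, its mean also tends to zero for $\mathbf u$ uniform on $\{1,\dots,n-1\}^m$.

The law of the actual heads of vertex $n$ has density at most $\prod_j((a+m+d_{u_j})/a)$ with respect to this uniform law. The degrees of these heads are bounded in probability, by Lemma \ref{l:graph}(a). Therefore
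\[
\E\{\mathcal N_n[\varphi]\}-\E\{\mathcal N_{n-1}[\varphi]\}\to0 ,
\]
which contradicts (\ref{linear}). $\square$

\end{document}
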